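# Recurrence of planar Markov random walks without spectral perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hervé and Pène proved that, for a planar Markov random walk satisfying Doeblin–Fortet hypotheses, a standard or non-standard central limit theorem and a non-sublattice condition imply local limit theorems and the recurrence of every point. We give a short, self-contained proof. The main step is the bound $\|Q_t^n\|\le (R/(A_n|t|))^3$ for the Fourier operators near $t=0$, proved by an induction that cuts $n$ in half. It replaces the Keller–Liverani theorem, the expansion of the leading eigenvalue, and the theory of slowly varying functions. One moment computation then gives recurrence for both stationary and non-stationary initial laws.

## 1. The theorem

Let $(X_n,S_n)$ be a Markov random walk on $\mathbb X\times\mathbb S$, where $\mathbb S$ is a closed subgroup spanning $\mathbb R^2$. Thus $S_0=0$ and, with $\xi_n=S_n-S_{n-1}$, the law of $(X_{n+1},\xi_{n+1})$ given the past depends only on $X_n$. The chain $(X_n)$ has kernel $Q$ and an invariant probability $\pi$. Write $\mathbb P_\mu$ for the law of the walk when $X_0\sim\mu$.

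A *ball* is the intersection of $\mathbb S$ with an open disc centred in $\mathbb S$. The *recurrence set* is
$$\mathcal R_\mu=\{s\in\mathbb S:\ \mathbb P_\mu(|S_n-s|<\varepsilon\text{ infinitely often})=1\text{ for all }\varepsilon>0\}.$$
For a subgroup $H\subset\mathbb R^2$, let $H^*=\{t:\ t\cdot z\in2\pi\mathbb Z\text{ for all }z\in H\}$. Put
$$Q_tf(x)=\mathbb E_x[e^{it\cdot S_1}f(X_1)],\qquad \Pi f=\pi(f)\mathbf 1 .$$

Let $(\mathcal B,\|\cdot\|)$ and $(\widehat{\mathcal B},\|\cdot\|_w)$ be complex Banach spaces of functions, or of classes modulo $\pi$. Assume that the natural maps $\mathcal B\subset\widehat{\mathcal B}\to L^1(\pi)$ are continuous, that $\mathbf 1\in\mathcal B$, and that each $Q_t$ is bounded on both spaces. For an operator, $\|\cdot\|$ is the norm $\mathcal B\to\mathcal B$ and $\|\cdot\|_w$ is the norm $\mathcal B\to\widehat{\mathcal B}$. The hypotheses are those of [HP].

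* **(A1)** $\|Q^n-\Pi\|\to0$.
* **(A2)** The map $t\mapsto Q_t$ is continuous for $\|\cdot\|_w$.
* **(A3)** For each compact set of $t$'s there are $C$ and $\kappa<1$ such that $Q_t$ has essential spectral radius at most $\kappa$ on $\mathcal B$, and $\|Q_t^nf\|\le C\kappa^n\|f\|+C\|f\|_w$ for all $n\ge1$ and $f\in\mathcal B$.
* **(A4)** If $0\ne f\in\mathcal B$, $|\lambda|\ge1$ and $|\lambda|^n|f|\le Q^n|f|$ for all large $n$, then $|\lambda|=1$ and $|f|\le\pi(|f|)$.
* **(A5)** Under $\mathbb P_\pi$, $S_n/A_n$ converges in law to a non-degenerate Gaussian $\mathcal N(0,\Gamma)$, where $0<A_n\to\infty$ and $\sum A_n^{-2}=\infty$.
* **(A6)** There do not exist a proper closed subgroup $\mathbb S_0\subset\mathbb S$, a bounded measurable $\chi:\mathbb X\to\mathbb R^2$ and reals $\beta_t$ such that, for $\pi$-a.e. $x$, all $t\in\mathbb S_0^*$ and all $n\ge1$,
$$t\cdot\big(S_n+\chi(X_n)-\chi(x)\big)\in n\beta_t+2\pi\mathbb Z\qquad\mathbb P_x\text{-a.s.}$$

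In [HP] it is also assumed that $S_1$ is centred and that $A_n^2\sim nL(A_n)$ with $L$ slowly varying. We need neither assumption. The condition $A_n\to\infty$ is implicit there, and is in fact automatic (Appendix B).

Call a probability $\mu$ *admissible* if $f\mapsto\mu(f)$ is a well-defined continuous functional on $\widehat{\mathcal B}$. For example, $\pi$ is admissible.

If $\mathcal B$ is dense in $L^1(\pi)$, put $\mathcal B_0=\mathcal B$. Otherwise let $\mathcal B_0$ be the closed span in $\mathcal B$ of the functions $Q_{t_1}\cdots Q_{t_k}\mathbf 1$. In both cases $\mathcal B_0$ contains $\mathbf 1$ and is invariant under every $Q_t$.

Let $\ell$ be the Haar measure of $\mathbb S$, normalised so that the mass of a large disc is asymptotic to its area. Put
$$a_n=\frac1{2\pi\sqrt{\det\Gamma}\,A_n^2}.$$

**Theorem.** *Assume (A1)–(A6), and let $\mu$ be admissible.*

**(a)** *Let $f\in\mathcal B_0$ be bounded and nonnegative, and let $B_1,\dots,B_k$ be balls. Write $N_j=n_1+\dots+n_j$. Then*
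$$\frac{\mathbb E_\mu\big[f(X_{N_k});\ S_{N_1}\in B_1,\dots,S_{N_k}\in B_k\big]}{a_{n_1}\cdots a_{n_k}}$$
*is bounded over $n_1,\dots,n_k\ge1$, and tends to $\pi(f)\ell(B_1)\cdots\ell(B_k)$ as $\min_j n_j\to\infty$.*

**(b)** *$\mathcal R_\mu=\mathbb S$.*

**(c)** *If every Dirac mass is admissible, or if $(X_n)$ is Harris recurrent, then $\mathcal R_\nu=\mathbb S$ for every initial law $\nu$.*

This contains the main results of [HP], Theorems III and IV, including their local limit assertions.

* Theorem III assumes that $\mathcal B$ contains all bounded measurable functions, so $\mathcal B_0=\mathcal B$. Its conclusions are (a) for $k=1$ and $\mu=\pi$, (b) for $\mu=\pi$, and the Harris case of (c).
* Theorem IV assumes that all Dirac masses are admissible. Its conclusions are (a) for $k=1,2$, $f=\mathbf 1$ and $\mu=\delta_x$, and the first case of (c).

Theorems I and II of [HP] are the criteria used there to pass from local limits to recurrence. Our proof does not need them, but Appendix A proves them for completeness.

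## 2. Previous work and what is new

Conze [C] and Schmidt [S] proved recurrence of stationary planar walks satisfying a central limit theorem with normalisation $\sqrt n$. Guivarc'h [G] and Szász–Varjú [SV] derived recurrence from local limit theorems. Hervé [H] showed that, under operator hypotheses of the above type, the central limit theorem yields a local one.

The only proof I know of Theorems III and IV in their full generality is that of [HP]. Later related work, such as [CLOR] and [DH], has different hypotheses and also uses perturbation theory near $t=0$.

The contribution here is the proof, which makes the following replacements.

| In [HP] | Here |
|---|---|
| The Keller–Liverani theorem [KL], with perturbed eigenvalues and projections | One algebraic identity (Lemma 1) |
| Expansion of the leading eigenvalue, adapted from [H], and Karamata's representation | A halving induction (Lemma 2) |
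| Uniform spectral bounds and the structure of the set of $t$ where $Q_t$ has spectral radius 1, adapted from [HP10, §12] | A direct argument at one frequency (Lemma 3), then compactness |
| Two recurrence arguments: last exits, and the Kochen–Stone lemma with a zero–one law | One moment computation (§5) |

Part (b) is also stronger than before. For a general admissible $\mu$, [HP, Corollary 4.4] shows only that each ball is visited infinitely often with probability at least $1/2$.

Several ingredients are borrowed. The Doeblin–Fortet inequality turns weak bounds into strong ones in [KL] too. Multiplying the norms of contracting blocks is a known device away from $t=0$; see [DH]. The eigenfunction argument that opens Lemma 3 is classical [HH], as are the test functions in §4 [B, Chapter 10]. The moment computation is that of Darling and Kac [DK].

Only textbook facts are used without proof. These include Fourier inversion, Lévy's continuity theorem, the method of moments, and the structure and duality ($H^{**}=H$) of closed subgroups of $\mathbb R^2$.

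## 3. Decay of the Fourier operators

From now on, operators are restricted to $\mathcal B_0$ unless stated otherwise, and both operator norms are taken over its unit ball. We start with three observations.

First, by (A3), for $t$ in any compact set there are $C$ and $\kappa<1$ with
$$\|Q_t^n\|\le C,\qquad \|Q_t^{n+k}\|\le C\big(\kappa^k+\|Q_t^n\|_w\big)\qquad(n,k\ge0).\tag{1}$$

Second, $Q_t^k-Q_s^k=\sum_{j=0}^{k-1}Q_s^j(Q_t-Q_s)Q_t^{k-1-j}$, and $Q_s$ is bounded on $\widehat{\mathcal B}$. So (A2) and (1) give, for fixed $k$ and $s$,
$$\|Q_t^k-Q_s^k\|_w\to0\quad\text{as }t\to s.\tag{2}$$

Third, there is $K\ge1$ such that
$$A_n\le KA_m\qquad\text{for }n\ge2,\quad m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}.\tag{3}$$
Indeed, write $S_n=S_m+(S_{2m}-S_m)+(S_n-S_{2m})$. Under $\mathbb P_\pi$, the first two terms have the law of $S_m$, and the last is zero or has the law of $\pm S_1$. Hence the variables $S_n/A_m$ are tight. If $A_n/A_m$ were unbounded, $S_n/A_n$ would tend to $0$ in probability along a subsequence, contradicting (A5).

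Iterating (3) shows that $A_n$ grows at most polynomially.

Put $\gamma(u)=e^{-u\cdot\Gamma u/2}$ and $\varphi_n(t)=\mathbb E_\pi[e^{it\cdot S_n}]=\pi(Q_t^n\mathbf 1)$.

**Lemma 1.** *There is a constant $C_1$ such that, as $n\to\infty$, uniformly for $u$ in any bounded set,*
$$\|Q_{u/A_n}^n-\gamma(u)\Pi\|_w\to0\qquad\text{and}\qquad\|Q_{u/A_n}^n\|\le C_1\gamma(u)+o(1).$$

*Proof.* Put $t=u/A_n$, which tends to $0$, and use the constants in (1) for the closed unit disc. Fix $j,k\ge0$ and let $m=n-j-2k$. By stationarity, $(S_n-S_m)/A_n\to0$ in probability. So (A5) gives $\varphi_m(t)\to\gamma(u)$, uniformly on bounded sets.

Since $\Pi Q_t^m\Pi=\varphi_m(t)\Pi$, we have
$$Q_t^{n-j}-\varphi_m(t)\Pi=(Q_t^k-\Pi)\,Q_t^{m+k}+\Pi Q_t^m\,(Q_t^k-\Pi).$$
Now $\|Q_t^{m+k}\|\le C$, and $|\pi(Q_t^mg)|\le\pi(|g|)\le\mathrm{const}\cdot\|g\|_w$. So the right side has $w$-norm at most $C'\|Q_t^k-\Pi\|_w$, with $C'$ independent of $k$ and $n$. Let $n\to\infty$ using (2), and then $k\to\infty$ using (A1). For each fixed $j$ we obtain
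$$\|Q_t^{n-j}-\gamma(u)\Pi\|_w\to0.$$
The case $j=0$ is the first claim. By (1),
$$\|Q_t^n\|\le C\kappa^j+C\|\Pi\|_w\,\gamma(u)+o(1).$$
As $j$ is arbitrary, the second claim follows. ∎

Lemma 1 concerns frequencies of order $1/A_n$. Submultiplicativity extends the bound to a fixed neighbourhood of $0$.

**Lemma 2.** *There are $R,\alpha>0$ such that*
$$\|Q_t^n\|\le\Big(\frac R{A_n|t|}\Big)^3\qquad\text{for all }n\ge1,\quad 0<|t|\le\alpha.$$

*Proof.* Choose $R$ with $C_1\gamma(u)\le\frac12(R/|u|)^3$ for all $u\neq0$. By Lemma 1, there is $n_0\ge2$ such that the bound holds whenever $n\ge n_0$ and $A_n|t|\le K^2R$. By (1), we can choose $\alpha$ so small that it also holds for $n<n_0$ and $0<|t|\le\alpha$.

In the remaining case, $n\ge n_0$ and $A_n|t|>K^2R$. Induction on $n$ and (3) give
$$\|Q_t^n\|\le\|Q_t^{\lfloor n/2\rfloor}\|\,\|Q_t^{\lceil n/2\rceil}\|\le\Big(\frac{KR}{A_n|t|}\Big)^6\le\Big(\frac R{A_n|t|}\Big)^3.\qquad∎$$

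**Lemma 3.** *If $s\notin\mathbb S^*$, then $\|Q_s^n\|\to0$.*

*Proof.* Suppose not. By (1), $Q_s$ then has spectral radius $1$.

*Step 1: there is an eigenfunction of modulus one.* Boundary points of the spectrum are approximate eigenvalues. So there are $|\lambda|=1$ and unit vectors $f_j\in\mathcal B_0$ with $Q_sf_j-\lambda f_j\to0$. By (A3), on $\mathcal B$ some power $Q_s^n$ equals $T_1+T_2$, with $T_1$ compact and $T_2$ of norm less than $1$. Then
$$f_j-(\lambda^n-T_2)^{-1}T_1f_j\to0,$$
so a subsequence of $(f_j)$ converges to a nonzero $v\in\mathcal B_0$ with $Q_sv=\lambda v$.

Since $|v|\le Q^n|v|$ for all $n$, (A4) gives $|v|\le\pi(|v|)$. Thus $|v|$ is a.e. a positive constant, which we take to be $1$. The variable $e^{is\cdot S_1}v(X_1)\bar v(X_0)$ has modulus $1$ and mean $\lambda$, so it equals $\lambda$ a.s. By stationarity,
$$e^{is\cdot S_n}v(X_n)=\lambda^nv(X_0)\qquad\mathbb P_\pi\text{-a.s., for all }n.\tag{4}$$

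*Step 2: the group $H=\mathbb S^*+\mathbb Zs$ is not discrete.* Otherwise $H$ is generated by linearly independent vectors $t_j=g_j+k_js$, with $g_j\in\mathbb S^*$ and $k_j\in\mathbb Z$. Choose $z\in\mathbb R^2$ with $t_j\cdot z=k_j$ for each $j$. Write $\lambda=e^{i\beta}$ and $v=e^{i\psi}$ a.e., with $\psi$ real, bounded and measurable. Put $\chi=\psi z$. By (4), almost surely,
$$t\cdot\big(S_n+\chi(X_n)-\chi(X_0)\big)\in n\beta\,(t\cdot z)+2\pi\mathbb Z$$
for each $t=t_j$, hence for all $t\in H$. The closed subgroup $\mathbb S_0=H^*$ of $\mathbb S$ has dual $H\ne\mathbb S^*$, so it is proper. This contradicts (A6).

*Step 3: contradiction with Lemma 2.* Since $\mathbb S^*$ is discrete and $H$ is not, there is $t\in\mathbb S^*+ks$ with $k\ge1$ and $0<|t|\le\alpha$. By Lemma 2, $\|Q_t^n\|\to0$. The $k$-th power of (4) gives
$$\pi(\bar v^k\,Q_t^nf)=\lambda^{kn}\,\pi(\bar v^kf)\qquad(f\in\mathcal B_0).$$
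Hence $\pi(\bar v^kf)=0$ for all $f\in\mathcal B_0$. If $\mathcal B$ is dense in $L^1(\pi)$, this is absurd and the proof is finished.

*The non-dense case.* Here we first project $v(X_0)$ onto the increments. Let $\mathcal T$ be the span of the variables $e^{i(t_1\cdot\xi_1+\dots+t_m\cdot\xi_m)}$. It is dense in $\mathcal H=L^2(\sigma(\xi_1,\xi_2,\dots),\mathbb P_\pi)$. The functions $f_F(x)=\mathbb E_x[F]$, $F\in\mathcal T$, form a dense subspace of $\mathcal B_0$, by its definition.

Let $\theta$ be the shift of the sequence $(X_n,\xi_{n+1})_{n\ge0}$. For $r\in\mathbb R^2$, the map $U_rF=e^{ir\cdot S_1}F\circ\theta$ is an isometry of $L^2(\mathbb P_\pi)$ that maps $\mathcal H$ into itself. By (4), $V=v(X_0)$ satisfies $U_sV=\lambda V$.

Put $W=\mathbb E_\pi[V\mid\xi_1,\xi_2,\dots]$. If $W$ were $0$, then $\pi(\bar vf_F)=\mathbb E_\pi[\bar VF]$ would vanish for all $F\in\mathcal T$, which is impossible because $v\in\mathcal B_0$. Moreover,
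$$\langle U_sW,\lambda W\rangle=\langle U_sW,\lambda V\rangle=\langle U_sW,U_sV\rangle=\langle W,V\rangle=\|W\|_2^2.$$
So $U_sW=\lambda W$. Therefore $W^k$ is a bounded nonzero element of $\mathcal H$ with $U_tW^k=\lambda^kW^k$.

On the other hand, if $F,G\in\mathcal T$ and $G$ depends only on $\xi_1,\dots,\xi_m$, the Markov property gives
$$|\langle U_t^nF,G\rangle|\le\|G\|_\infty\,\pi(|Q_t^{n-m}f_F|)\to0.$$
By density, $\langle U_t^nF,G\rangle\to0$ for all $F,G\in\mathcal H$. Taking $F=G=W^k$ gives a contradiction. ∎

**Proposition 4.** *If $\mathcal K\subset\mathbb R^2$ is compact and $\mathcal K\cap\mathbb S^*\subset\{0\}$, then*
$$\|Q_t^n\|\le C_{\mathcal K}\,(1+A_n|t|)^{-3}\qquad(n\ge1,\ t\in\mathcal K).$$

*Proof.* For $|t|<\alpha$, combine (1) and Lemma 2.

Let $s\in\mathcal K$ with $|s|\ge\alpha$. By Lemma 3, there is $m\ge1$ with $C(\kappa^m+\|Q_s^m\|_w)<\frac12$. By (1) and (2), $\|Q_t^{2m}\|\le\frac12$ for all $t\in\mathcal K$ near $s$. For these $t$ we get $\|Q_t^n\|\le C\,2^{-\lfloor n/(2m)\rfloor}$. Finitely many such neighbourhoods cover $\mathcal K\cap\{|t|\ge\alpha\}$, and $A_n$ grows at most polynomially. ∎

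## 4. The local limit theorem: proof of (a)

A linear change of coordinates respects the hypotheses and the measures $a_n\ell$. So we may assume that $\mathbb S=\mathbb Z^p\times\mathbb R^{2-p}$, with $\ell$ the product of counting and Lebesgue measures. The $B_j$ remain bounded sets whose boundaries in $\mathbb S$ are $\ell$-null.

For $\mathbf n=(n_1,\dots,n_k)$, define a finite measure on $\mathbb S^k$ by
$$\nu_{\mathbf n}(h)=\frac{\mathbb E_\mu\big[f(X_{N_k})\,h(S_{N_1},S_{N_2}-S_{N_1},\dots,S_{N_k}-S_{N_{k-1}})\big]}{a_{n_1}\cdots a_{n_k}}.$$

The function $\rho(y)=(\sin^2y+\sin^2(\sqrt2\,y))/y^2$, with $\rho(0)=3$, is positive, continuous and $O(y^{-2})$. Its Fourier transform on $\mathbb R$ has compact support. On $\mathbb S$, put $h_0=\rho\otimes\rho$ and $h_j(z)=e^{i\eta_j\cdot z}h_0(z)$, where $\eta_1,\dots,\eta_k\in\mathbb R^2$ are arbitrary. Fourier inversion in each coordinate gives, for $z\in\mathbb S$,
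$$h_j(z)=\frac1{(2\pi)^2}\int_{\mathcal K}\hat h_j(t)e^{it\cdot z}\,dt,\qquad\text{where }\ \hat h_j(t)=\int h_j(z)e^{-it\cdot z}\,d\ell(z).$$
Here $\mathcal K=[-\pi,\pi]^p\times[-M,M]^{2-p}$ with $M$ large, so $\mathcal K\cap\mathbb S^*=\{0\}$. Each $\hat h_j$ is bounded and continuous.

Apply the Markov property and substitute $t_j=u_j/A_{n_j}$. Since $\int_{\mathbb R^2}\gamma=2\pi/\sqrt{\det\Gamma}$, we get
$$\nu_{\mathbf n}(h_1\otimes\dots\otimes h_k)=\Big(\int\gamma\Big)^{-k}\int_{\mathbb R^{2k}}\mu\big(Q_{t_1}^{n_1}\cdots Q_{t_k}^{n_k}f\big)\prod_{j=1}^k(\mathbf 1_{\mathcal K}\hat h_j)(t_j)\;du_1\cdots du_k.\tag{5}$$
By Proposition 4, for all $\mathbf n$ the integrand is bounded in modulus by a constant times the integrable function $\prod_j(1+|u_j|)^{-3}$. So (5) is bounded in $\mathbf n$.

By Lemma 1, $\mu(Q^n_{u/A_n}g)=\gamma(u)\pi(g)+o(1)$, uniformly for $g$ in bounded subsets of $\mathcal B_0$. The same holds with $\pi$ in place of $\mu$. By (1), we may apply this $k$ times, from left to right, and obtain
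$$\mu\big(Q_{t_1}^{n_1}\cdots Q_{t_k}^{n_k}f\big)\to\gamma(u_1)\cdots\gamma(u_k)\,\pi(f)\qquad\text{as }\min_j n_j\to\infty.$$
By dominated convergence, (5) tends to $\pi(f)\prod_j\hat h_j(0)=\pi(f)\prod_j\ell(h_j)$.

As a function of $(\eta_1,\dots,\eta_k)$, (5) is the characteristic function of the finite measure $h_0^{\otimes k}\nu_{\mathbf n}$. These measures therefore have bounded mass, and by Lévy's theorem they converge weakly on $\mathbb S^k$ to $\pi(f)\,h_0^{\otimes k}\ell^{\otimes k}$. Let
$$E=\{(z_1,\dots,z_k)\in\mathbb S^k:\ z_1+\dots+z_j\in B_j\text{ for all }j\}.$$
Taking partial sums is a measure-preserving homeomorphism of $\mathbb S^k$. So $E$ is relatively compact, has null boundary, and has measure $\prod_j\ell(B_j)$. Integrating the bounded, a.e. continuous function $\mathbf 1_E/h_0^{\otimes k}$ proves (a). ∎

## 5. Recurrence: proof of (b) and (c)

**(b)** Fix a ball $B$. For $0<r<1$, let $\tau$ be a geometric time, independent of the walk, with $\mathbb P(\tau\ge n)=r^n$. Put
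$$Z=\sum_{n=1}^{\tau}\mathbf 1_B(S_n),\qquad b=\ell(B)\sum_{n\ge1}a_nr^n.$$
By (A5), $b$ is finite and tends to $\infty$ as $r\uparrow1$. Counting $k$-tuples of visits and using (a) with $f=\mathbf 1$ gives
$$\mathbb E_\mu\binom Zk=\sum_{n_1,\dots,n_k\ge1}r^{n_1+\dots+n_k}\,\mathbb P_\mu(S_{N_1}\in B,\dots,S_{N_k}\in B)\sim b^k\qquad(r\uparrow1).$$
Indeed, by the boundedness in (a), the terms with some $n_j$ below a fixed threshold contribute only $O(b^{k-1})$. The limit in (a) handles the other terms.

Hence $\mathbb E_\mu[(Z/b)^k]\to k!$ for every $k$. By the method of moments, $Z/b$ converges in law to a standard exponential variable, which has no atom at $0$. So for every $j$,
$$\mathbb P_\mu(B\text{ is visited at most }j\text{ times})\le\mathbb P_\mu(Z/b\le j/b)\to0.$$
Thus $B$ is a.s. visited infinitely often.

**(c)** Let $\mathcal E$ be the event that every ball is visited infinitely often. Countably many balls suffice to define it, so $\mathcal R_\nu=\mathbb S$ if and only if $\mathbb P_\nu(\mathcal E)=1$. It is enough to show that $Y=\{x:\mathbb P_x(\mathcal E)=1\}$ is all of $\mathbb X$. If every Dirac mass is admissible, this is (b).

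In any case, (b) gives $\pi(Y)=1$. A Harris recurrent chain therefore hits $Y$ a.s. from every starting point. The event $\mathcal E$ is unaffected by deleting finitely many steps and translating the walk by an element of $\mathbb S$. The Markov property at the hitting time of $Y$ now gives $Y=\mathbb X$. ∎

This completes the proof of the Theorem.

## Appendix A. Theorems I and II of [HP]

These are the classical arguments used in [HP], in condensed form. No novelty is claimed for them. "Small" means of radius less than some fixed $\varepsilon_0>0$, and (A1)–(A6) are not assumed.

**Theorem I.** *Let $a_n>0$ with $\sum a_n=\infty$. Suppose that $\mathbb E_\pi[f(X_n);S_n\in B]\sim a_n\pi(f)\ell(B)$ for all small balls $B$ and all bounded measurable $f\ge0$. Then $\mathcal R_\pi=\mathbb S$. If $(X_n)$ is Harris recurrent, then $\mathcal R_\nu=\mathbb S$ for every $\nu$.*

*Proof.* Given $s\in\mathbb S$, a small $\varepsilon$ and $k\ge1$, put
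$$f(x)=\mathbb P_x(|S_j-s|\ge2\varepsilon\ \ \forall j\ge k),\qquad E_n=\{|S_n+s|<\varepsilon,\ |S_{n+j}|\ge\varepsilon\ \ \forall j\ge k\}.$$
We must show that $\pi(f)=0$. Since $\mathbb P_\pi(E_n)\ge\mathbb E_\pi[f(X_n);|S_n+s|<\varepsilon]$, it suffices that $\sum_n\mathbb P_\pi(E_n)<\infty$.

For $s=0$, at most $k$ of the $E_n$ occur, so the sum is finite and $0\in\mathcal R_\pi$. This in turn gives $\mathbb P_\pi(E_n)=0$ for every $s$. The Harris case follows as in §5(c). ∎

**Theorem II.** *Suppose there is $d>0$ such that, for all $x$ and all small balls $B$,*
$$M_N:=\sum_{n=1}^N\mathbb P_x(S_n\in B)\to\infty,\qquad\liminf_N\frac1{M_N^2}\sum_{n,m=1}^N\mathbb P_x(S_n\in B,\ S_{n+m}\in B)\le d.$$
*Then $\mathcal R_\nu=\mathbb S$ for every $\nu$.*

*Proof.* Let $Z_N=\sum_{n=1}^N\mathbf 1_B(S_n)$, so that $\liminf\mathbb E_x[Z_N^2]/M_N^2\le2d$. By Cauchy–Schwarz,
$$M_N-j\le\mathbb E_x[Z_N;Z_\infty>j]\le\big(\mathbb E_x[Z_N^2]\,\mathbb P_x(Z_\infty>j)\big)^{1/2}.$$
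Hence $\mathbb P_x(Z_\infty=\infty)\ge1/(2d)$ for all $x$ and all small $B$. By the Markov property, under $\mathbb P_\nu$ the conditional probability of $\{Z_\infty=\infty\}$ given the first $n$ steps is at least $1/(2d)$. By Lévy's zero–one law, this event has probability $1$. ∎

## Appendix B. Two remarks on the hypotheses

**The condition $A_n\to\infty$ is automatic.** Suppose that $A_n\to c<\infty$ along a subsequence, and argue along it.

If $c>0$, then $S_n$ has a non-degenerate Gaussian limit, so $\mathbb S=\mathbb R^2$ and $H=\mathbb Zs$ is always discrete. Steps 1 and 2 of Lemma 3, which do not use (A5), give $\varphi_n(s)\to0$ for $s\neq0$. This contradicts $\varphi_n(s)\to\gamma(cs)$.

If $c=0$, then $\xi_{n+1}-\xi_1=(S_{n+1}-S_1)-S_n\to0$ in probability. By (A1), its characteristic function $\pi(Q_{-t}Q^{n-1}Q_t\mathbf 1)$ tends to $|\varphi_1(t)|^2$. So $|\varphi_1|\equiv1$ and $S_1$ is a.s. constant, contradicting the Gaussian limit.

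**The space $\mathcal B_0$ cannot always be replaced by $\mathcal B$.** Let $S_n$ be lazy simple random walk on $\mathbb S=\mathbb Z^2$, and let $s=(1,0)$. Put $X_n=X_0+s\cdot S_n$ on $\mathbb R/2\pi\mathbb Z$, with the uniform invariant law. With $e_k(x)=e^{ikx}$, we have $Q_te_k=\varphi_1(t+ks)e_k$. In particular, $Q^ng\to\pi(g)$ uniformly for continuous $g$. It follows that (A1)–(A5) hold for $\mathcal B=\widehat{\mathcal B}=\operatorname{span}(e_{-1},e_0,e_1)$.

Suppose (A6) failed. Then $\mathbb S_0^*$ would contain some $t\in2\pi\mathbb Q^2\setminus2\pi\mathbb Z^2$, and $e^{it\cdot\chi}$ would be an $L^2$ eigenfunction of $Q_t$ with eigenvalue of modulus $1$. This is impossible, since $|\varphi_1(t+ks)|<1$ for all $k\in\mathbb Z$.

So (A1)–(A6) hold, yet $Q_se_{-1}=e_{-1}$ with $s\notin\mathbb S^*$. The decay on all of $\mathcal B$ stated in [HP, Proposition 5.1(c)] therefore needs an extra assumption, such as density in $L^1(\pi)$. The non-dense case of Lemma 3 shows that Theorem IV of [HP] holds without one.
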